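\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Anti-classification via countable graphs]{Anti-classification of weakly mixing diffeomorphisms via countable graphs}
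\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kunde proved that isomorphism, Kakutani equivalence and all equivalence relations between them are non-Borel on the weakly mixing transformations. He proved the same for weakly mixing area-preserving diffeomorphisms, smooth on the disk, annulus and torus, and real-analytic on the torus. We give a short self-contained proof of these results. One explicit approximation by conjugation construction attaches a weakly mixing diffeomorphism to every countable graph. Isomorphic graphs give isomorphic systems, and any Kakutani equivalence between two of the systems yields an isomorphism of the graphs.
\end{abstract}

\maketitle

\section{Introduction}

Von Neumann's isomorphism problem asks for a classification of the automorphisms of a standard non-atomic probability space. Let $\mathcal X$ be the Polish group of these automorphisms with the weak topology. We write $S\cong T$ for isomorphism. Ergodic $S$ and $T$ are \emph{Kakutani equivalent}, written $S\sim T$, if there are sets $A,A'$ of positive measure such that the first return maps $S_A$ and $T_{A'}$, with the normalized measures, are isomorphic.

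Foreman, Rudolph and Weiss \cite{FRW} showed that isomorphism of ergodic transformations is not a Borel relation. The result was carried over to smooth surface diffeomorphisms by Foreman and Weiss \cite{FW3}, to real-analytic ones by Banerjee and Kunde \cite{BK2}, and to Kakutani equivalence by Gerber and Kunde \cite{GK3}. The systems in these papers have non-trivial eigenvalues. The weakly mixing case was settled by Kunde \cite{Ku}. Gerber and Kunde have also treated $K$-automorphisms \cite{GK4} and mixing systems of zero entropy \cite{GK5}, with smooth models on $\T^5$. The last three papers all rest on the construction and the estimates of \cite{GK3}.

Here we give a direct proof of the three main theorems of \cite{Ku}. Call an equivalence relation $\cR$ on a space of transformations \emph{intermediate} if $S\cong T\Rightarrow S\,\cR\,T\Rightarrow S\sim T$ for all weakly mixing $S,T$ in that space, and put
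\[
\cW(\cR)=\{(S,T): S,T\text{ are weakly mixing and }S\,\cR\,T\}.
\]
A set is \emph{analytic-hard} if every analytic subset of a zero-dimensional Polish space is a continuous preimage of it. Such a set is not Borel. It is \emph{complete analytic} if it is also analytic.

\begin{maintheorem}\label{thm:A}
For every intermediate relation $\cR$ on $\mathcal X$, the set $\cW(\cR)$ is analytic-hard, and hence not Borel.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $M$ be the disk, the annulus or the torus, with normalized area $\lambda$. For every intermediate relation $\cR$ on $\Diff^\infty_\lambda(M)$, the set $\cW(\cR)$ is analytic-hard, and hence not Borel, in the $C^\infty$ topology.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $\rho>0$. For every intermediate relation $\cR$ on $\Diff^\omega_\rho(\T^2,\lambda)$, the set $\cW(\cR)$ is analytic-hard, and hence not Borel, in the topology of $\Diff^\omega_\rho(\T^2,\lambda)$.
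\end{maintheorem}

Weak mixing is a $G_\delta$ condition \cite{Ha}. So in all three theorems $\cW(\cR)$ is complete analytic as soon as $\cR$ is analytic, which is the case for $\cong$ and $\sim$ \cite[Section 3.2]{GK4}. In \cite{Ku} the words ``complete analytic'' are used for arbitrary $\cR$. As no definability is assumed of $\cR$, they are to be read as analytic-hard, and this is what is proved there.

\subsection{Strategy of proof}
A \emph{graph} will be any binary relation on $\N=\{0,1,\dots\}$. We put $E=\N\times\N$ and let $\cG=\{0,1\}^E$ be the compact space of graphs. From now on $\cD$ is one of the spaces of diffeomorphisms in Theorems \ref{thm:B} and \ref{thm:C}.

\begin{thm}\label{thm:main}
There is a continuous map $\Phi:\cG\to\cD$ such that every $\Phi(G)$ is weakly mixing, and for all $G,G'\in\cG$:
\begin{enumerate}
\item if $G$ and $G'$ are isomorphic, then $\Phi(G)\cong\Phi(G')$;
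\item if $\Phi(G)\sim\Phi(G')$, then $G$ and $G'$ are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
If $\cR$ is intermediate on $\cD$, the preimage of $\cW(\cR)$ under $\Phi\times\Phi$ is the set of isomorphic pairs of graphs. That set is analytic-hard (Lemma \ref{lem:graphs}). For Theorem \ref{thm:A}, compose $\Phi$ with the continuous inclusion of $\cD$ into $\Aut(M,\lambda)$, a copy of $\mathcal X$.
\end{proof}

The idea behind Theorem \ref{thm:main} is to write the graph into time scales. Each pair $e=(u,v)$ carries a sequence of labels. Along an orbit, the $n$th label of $e$ runs cyclically through its alphabet. Its speed records the $(n+1)$st labels of $e$ and of the two endpoints of $e$, and whether $e$ is an edge. The possible speeds are very far apart. A Kakutani equivalence rescales time by an asymptotically constant factor, so it cannot confuse two of them. Moreover, a function of finitely many labels is almost periodic at every scale that its pairs do not use. Thus $e$ must share its speed with one of finitely many pairs on the other side, and a diagonal argument gives an isomorphism of graphs.

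The proof in \cite{Ku} reduces ill-founded trees to the question whether $T$ is equivalent to $T^{-1}$. It uses the equivalence relations and groups of involutions of \cite{FRW}, the substitution scheme and the finite coding estimates of \cite{GK3}, and a symbolic representation modeled on \cite{FW1}. None of this is needed below, and we do not reprove the auxiliary statement about $T^{-1}$. In its place, Theorem \ref{thm:main} shows that graph isomorphism reduces to every intermediate relation. For isomorphism of ergodic transformations such a reduction is due to Foreman; see \cite[Theorem 56]{Fo} and the introduction of \cite{FW3}, where a smooth version is indicated. We have not seen it stated for Kakutani equivalence.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains two elementary lemmas. In Section \ref{sec:abc} we construct the transformations, in Section \ref{sec:real} we realize them as diffeomorphisms, and in Section \ref{sec:proof} we prove Theorem \ref{thm:main}.

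Several ingredients come from earlier work. The approximation by conjugation (AbC) method, including the use of a twist to obtain weak mixing, is due to Anosov and Katok \cite{AK}. We exclude eigenvalues by the argument of Chacon \cite{Ch}. Cyclic patterns with different run lengths, and the passage of matching estimates from one level to the next, go back to Feldman \cite{Fe} and to Ornstein, Rudolph and Weiss \cite{ORW}; they are central in \cite{GK3}. Obtaining isomorphisms by permuting the coordinates of a product is in the spirit of Rudolph \cite{Ru}. Section \ref{sec:real} is a soft version of the realization arguments of \cite{AK,FW1}, using the smoothed rotations of \cite{FS} and the block-slide maps of \cite{Ba,BK1}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Feldman patterns}
A \emph{match} is a finite set of pairs of integers $(t_i,t'_i)$ with $t_1<t_2<\cdots$ and $t'_1<t'_2<\cdots$. A \emph{Feldman pattern} over $\Z/p\Z$ with \emph{run length} $L\in\Z^+$ is a sequence
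\[
\xi(t)=\lfloor\gamma+t/L\rfloor \bmod p\qquad(t\in\Z),
\]
where $\gamma\in\R$. It passes cyclically through $\Z/p\Z$ and stays at each symbol for $L$ steps.

\begin{lem}\label{lem:feldman}
Let $\xi,\xi'$ be Feldman patterns over $\Z/p\Z$ with run lengths $L,L'$, where $L\ge pL'$. Let $I,I'$ be intervals of $q\ge L$ integers each. If $\cM\subset I\times I'$ is a match and $\xi(t)=\xi'(t')$ for all $(t,t')\in\cM$, then $|\cM|\le 4q/p$.
\end{lem}

\begin{proof}
The interval $I$ meets at most $q/L+2\le 3q/L$ runs of $\xi$. Group the pairs of $\cM$ by the run containing $t$. The second coordinates of the different groups span disjoint subintervals of $I'$. In an interval of length $\ell$, any one symbol occurs in $\xi'$ at most $\ell/p+L'$ times. Hence $|\cM|\le q/p+3qL'/L\le 4q/p$.
\end{proof}

\subsection{The space of graphs}
The next fact is classical; see \cite{FrSt}. We include a well-known argument, which uses an order type going back to Harrison \cite{Har}.

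\begin{lem}\label{lem:graphs}
The set of isomorphic pairs in $\cG\times\cG$ is analytic-hard.
\end{lem}

\begin{proof}
By the theorem of Lusin and Sierpi\'nski \cite[Theorem 27.12]{Ke}, the linear orders on $\N$ that are not well-orders form a complete analytic set. For a linear order $\Lambda$, let $\omega^\Lambda$ be the set of finitely supported functions $\Lambda\to\N$, two functions being compared at the largest point where they differ. As $\Lambda$ ranges over the orders on $\N$, the underlying sets of $\omega^\Lambda$ and $\omega^{\Lambda+1}$ stay fixed. Enumerating these sets makes $\Lambda\mapsto(\omega^\Lambda,\omega^{\Lambda+1})$ a continuous map into $\cG\times\cG$.

If $\Lambda$ is a well-order, the two orders are distinct ordinals. Otherwise $\Lambda=W+\Lambda'$, where $W$ is well-ordered and $\Lambda'\ne\emptyset$ has no least element. The two orders are then $\omega^W\cdot\omega^{\Lambda'}$ and $\omega^W\cdot\omega^{\Lambda'+1}$. Both second factors are countable dense orders with a least element and no greatest one, so they are isomorphic.
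\end{proof}

\subsection{Spaces of diffeomorphisms}\label{sec:spaces}
We use coordinates $(\theta,z)\in\T\times[0,1]$ on $M$ in which $\lambda$ is Lebesgue measure; on the disk the point is $\sqrt z\,e^{2\pi i\theta}$. Let $R_t(\theta,z)=(\theta+t,z)$.

The space $\Diff^\infty_\lambda(M)$ of area-preserving $C^\infty$ diffeomorphisms is Polish. The space $\Diff^\omega_\rho(\T^2,\lambda)$ consists of the area-preserving diffeomorphisms $f$ homotopic to the identity such that the lifts of $f$ and $f^{-1}$, minus the identity, extend to bounded holomorphic maps on $\{|\mathrm{Im}\,\theta|<\rho,\ |\mathrm{Im}\,z|<\rho\}$. It is Polish for uniform convergence of these extensions modulo integer constants. In either case we fix a complete metric $d$ on $\cD$.

Our conjugacies will lie in a group $\cA$. In the smooth case $\cA=\Diff^\infty_\lambda(M)$. In the real-analytic case $\cA$ is generated by the shears $(\theta+\psi(z),z)$ and $(\theta,z+\psi(\theta))$ with $\psi$ a real trigonometric polynomial, so its elements have entire lifts. In both cases,
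\begin{equation}\label{eq:cont}
t\mapsto HR_tH^{-1}\quad\text{is a continuous map }\R\to\cD\text{ for every }H\in\cA.
\end{equation}

\section{AbC constructions coding a graph}\label{sec:abc}

\subsection{Construction of the transformations}
Fix primes $p_1<p_2<\cdots$ with $p_n>2^n$, and put
\[
J_n=2p_{n+1}^3+1,\qquad b_n=4^nJ_n\,p_1\cdots p_n .
\]
A sequence of positive integers $(q_n)_{n\ge1}$ is \emph{admissible} if $q_1=1$ and
\begin{equation}\label{eq:adm}
q_{n+1}\text{ is a multiple of }2^{n+2}k_nq_n,\qquad\text{where }k_n=q_nb_n^{J_n}.
\end{equation}
Fix such a sequence. Let $\alpha_1=0$, $\alpha_{n+1}=\alpha_n+1/q_{n+1}$ and $\alpha=\lim\alpha_n$. Then $0<\alpha-\alpha_n\le2/q_{n+1}$. Also $\alpha_{n+1}$ has exact denominator $q_{n+1}$: its numerator is $1$ modulo $q_{n+1}/q_n$, and every prime factor of $q_{n+1}$ divides $q_{n+1}/q_n$. The time scales of stage $n$ are
\[
L_{n,j}=\frac{q_{n+1}}{q_nb_n^{\,j}}\qquad(1\le j\le J_n).
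\]
They are multiples of $q_n$.

We work on the compact group
\[
X=\T\times\prod_{n\ge1}(\Z/p_n\Z)^E
\]
with Haar measure $\mu$. A point $x$ has coordinates $\theta=\theta(x)\in[0,1)$ and $y_n(x,e)\in\Z/p_n\Z$, the \emph{labels}. As on $M$, the map $R_t$ adds $t$ to $\theta$. By the Borel--Cantelli lemma, almost every $x$ satisfies
\begin{equation}\label{eq:distinct}
e\ne e'\quad\Longrightarrow\quad y_n(x,e)\ne y_n(x,e')\text{ for all large }n.
\end{equation}
The \emph{$n$-state} of $x$ is $(\lfloor q_n\theta\rfloor,y_1,\dots,y_n)$. The \emph{$(n,r)$-state} retains from it only $\lfloor q_n\theta\rfloor$ and the labels of the pairs in $E_r=\{0,\dots,r-1\}^2$. There are finitely many $(n,r)$-states, all of the same measure. The partitions into $(r,r)$-states refine one another and separate points.

The \emph{digits} of stage $n$ are those of the fractional part $\{q_n\theta\}$ in base $b_n$:
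\[
d_{n,j}(x)=\lfloor b_n^{\,j}q_n\theta\rfloor\bmod b_n\in\{0,\dots,b_n-1\}.
\]
Let $\tau_n(x)=1$ if $\{q_n\theta\}\ge\frac12$, and $\tau_n(x)=0$ otherwise. This depends only on $d_{n,1}(x)$. Fix bijections $\iota_n:(\Z/p_{n+1}\Z)^3\times\{0,1\}\to\{2,\dots,J_n\}$. Given a graph $G$, the \emph{scale} of $e=(u,v)$ at $x$ is
\begin{equation}\label{eq:scale}
j_n^G(x,e)=\iota_n\bigl(y_{n+1}(x,(u,u)),\ y_{n+1}(x,(v,v)),\ y_{n+1}(x,(u,v)),\ G(u,v)\bigr).
\end{equation}
The conjugation map $h_n=h_n^G:X\to X$ is defined by
\begin{equation}\label{eq:h}
\begin{aligned}
\theta(h_nx)&=\theta(x)+\tau_n(x)\,\alpha_n,\\
y_m(h_nx,e)&=y_m(x,e)+d_{n,\,j_n^G(x,e)}(x)&&\text{for }m\le n,\\
y_m(h_nx,e)&=y_m(x,e)&&\text{for }m>n.
\end{aligned}
\end{equation}
The amounts added depend only on $\{q_n\theta\}$ and $y_{n+1}$, which $h_n$ does not change. So $h_n$ acts by a translation on each coset of the subgroup $(q_n^{-1}\Z/\Z)\times\prod_{m\le n}(\Z/p_m\Z)^E$. It is therefore an automorphism of $(X,\mu)$ commuting with $R_{1/q_n}$. Put $H_1=\mathrm{id}$, $H_{n+1}=H_nh_n$ and
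\[
T_n=H_nR_{\alpha_n}H_n^{-1}=H_{n+1}R_{\alpha_n}H_{n+1}^{-1}.
\]
Since $k_m$ divides $q_n$ for $m<n$, formula \eqref{eq:h} gives the following properties.
\begin{enumerate}[label={\bf(H\arabic*)}]
\item\label{H1} $H_{n+1}$ changes neither $\{q_n\theta\}$ nor $y_m$ for $m>n$.
\item\label{H2} For each $r$, the map $H_n$ permutes the $(n,r)$-states.
\item\label{H3} $H_{n+1}$ and $R_{\alpha_n}$ permute the segments $[\frac i{k_n},\frac{i+1}{k_n})\times\{y\}$, acting on each by a translation.
\end{enumerate}

Define a decreasing sequence of exceptional sets by
\[
D_n=\{x:\operatorname{dist}(\theta,k_m^{-1}\Z)\le 2q_m/q_{m+1}\text{ for some }m\ge n\}.
\]
By \eqref{eq:adm} we have $\mu(D_n)\le2^{1-n}$. So almost every point lies outside $D_n$ for all large $n$.

\begin{lem}\label{lem:conv}
The maps $T_n$ converge weakly to an automorphism $T=T_G$. Outside a $T$-invariant null set the following holds: if $x\notin D_n$ and $|t|\le q_n$, then $T^tx$ and $T_n^tx$ have the same $n$-state.
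\end{lem}

\begin{proof}
Let $x\notin D_n$, $|t|\le q_n$ and $m\ge n$. We have $T_{m+1}^t=H_{m+1}R_{t/q_{m+1}}H_{m+1}^{-1}T_m^t$. By \ref{H3} at stage $m$, the point $H_{m+1}^{-1}T_m^tx$ is as far from the ends of its segment as $x$ is, so $R_{t/q_{m+1}}$ keeps it in that segment. Hence $T_{m+1}^tx=R_{t/q_{m+1}}T_m^tx$, and
\[
\lim_{m\to\infty}T_m^tx=R_{t(\alpha-\alpha_n)}T_n^tx .
\]
As $|t|(\alpha-\alpha_n)\le2q_n/q_{n+1}$, this limit lies in the same segment of stage $n$ as $T_n^tx$, and so has the same $n$-state. In particular $T_m$ and $T_m^{-1}$ converge almost everywhere. Thus $T_m$ converges weakly to an automorphism $T$, and $T^t=\lim T_m^t$ almost everywhere for each $t$.
\end{proof}

We discard this null set from now on. Taking $t=q_n$ shows that $T_G$ is rigid, so it has zero entropy, like the examples in \cite{Ku}.

\subsection{Orbits of the periodic approximations}
The next lemma contains all that we need to know about the dynamics.

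\begin{lem}\label{lem:orbit}
Let $x\in X$ and $x_t=T_{n+1}^tx$.
\begin{enumerate}
\item For each $e$, the sequence $t\mapsto y_n(x_t,e)$ is a Feldman pattern over $\Z/p_n\Z$ with run length $L_{n,j}$, where $j=j_n^G(x,e)$.
\item Suppose that $j\in\{2,\dots,J_n\}$ is not among the scales $j_n^G(x,e)$, $e\in E_r$. Let $\kappa\in\Z^+$ satisfy $d_{n,j}(x)<b_n-2\kappa$, and put $K=\kappa L_{n,j}$. Then $x_t$ and $x_{t+K}$ have the same $(n,r)$-state for $0\le t<K$.
\item If the scales $j_n^G(x,e)$, $e\in E_r$, are distinct, then all $(n,r)$-states occur equally often among the points $x_t$, $0\le t<q_{n+1}$.
\item Let $\ell_n=q_{n+1}/(4q_n)$. Then $x_{\ell_n}$ has the $n$-state of $x$ if $\{q_n\theta(x)\}\in[0,\frac14)$, and that of $T_nx$ if $\{q_n\theta(x)\}\in[\frac14,\frac12)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w_t=R_{t\alpha_{n+1}}H_{n+1}^{-1}x$, so that $x_t=H_nh_nw_t$. The labels of $w_t$ do not depend on $t$. By \ref{H1}, the point $w_t$ has the same scales $j_n^G$ as $x$, and $q_n\theta(w_t)\equiv q_n\theta(x)+tq_n/q_{n+1}\pmod 1$. Hence
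\begin{equation}\label{eq:digit}
d_{n,j}(w_t)=\lfloor b_n^{\,j}q_n\theta(x)+t/L_{n,j}\rfloor\bmod b_n .
\end{equation}

(1) This follows from \eqref{eq:h} and \eqref{eq:digit}, because $p_n\mid b_n$ and $H_n$ does not change $y_n$.

(2) Since $q_n\mid K$, we get $w_{t+K}$ from $w_t$ by adding $\kappa/(q_nb_n^{\,j})$ to $\theta$. For $0\le t<K$ we have $d_{n,j}(w_t)<b_n-\kappa$ by \eqref{eq:digit}, so there is no carry: $\lfloor q_n\theta\rfloor$ and all digits but the $j$th are unchanged. The $j$th digit enters neither $\tau_n$ nor the amounts added to the labels of $E_r$. So $h_nw_t$ and $h_nw_{t+K}$ have the same $(n,r)$-state. Now apply \ref{H2}.

(3) The numbers $\theta(w_t)$ run once through a coset of $q_{n+1}^{-1}\Z/\Z$. So the vector $(\lfloor q_n\theta\rfloor,d_{n,1},\dots,d_{n,J_n})$ takes all its values equally often. Distinct pairs in $E_r$ use distinct digits, and a uniformly distributed digit is uniformly distributed in $\prod_{m\le n}\Z/p_m\Z$ by the Chinese remainder theorem. Thus the $(n,r)$-state of $h_nw_t$ is uniformly distributed. Apply \ref{H2}.

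(4) Since $q_n\mid\ell_n$, we have $w_{\ell_n}=R_{1/(4q_n)}w_0$. In both cases this adds $b_n/4$ to the first digit, without carry. In the first case $\tau_n$ stays $0$, so $h_nw_{\ell_n}$ has the $n$-state of $h_nw_0=H_n^{-1}x$. In the second case $\tau_n$ changes from $0$ to $1$, so it has the $n$-state of $R_{\alpha_n}H_n^{-1}x$. Apply \ref{H2} for all $r$.
\end{proof}

\section{Building the reduction}\label{sec:real}

\subsection{Approximating conjugation maps by diffeomorphisms}
We recall Halmos's weak approximation theorem \cite{Ha} in the form that we need. Cut a rectangle into an $N\times N$ grid of congruent cells. As $N$ runs through the powers of $2$, the maps that permute the cells by translations are weakly dense among the automorphisms of the rectangle.

\begin{lem}\label{lem:dense}
Every automorphism of $(M,\lambda)$ that commutes with $R_{1/q}$ is a weak limit of elements of $\cA$ that commute with $R_{1/q}$.
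\end{lem}

\begin{proof}
Let $\Gamma$ be the closed group of all such limits. A step function $\psi$ is a limit in measure of smooth functions compactly supported in $(0,1)$, and also of trigonometric polynomials. So $\Gamma$ contains the horizontal shears $(\theta+\psi(z),z)$ with $\psi$ a step function. In the real-analytic case it also contains the vertical shears $(\theta,z+\psi(q\theta))$.

Let $\Delta=[0,1/q)\times[0,1)$. Extend each automorphism of $\Delta$ to $M$ so that it commutes with $R_{1/q}$, and call these extensions \emph{untwisted}. We claim that they lie in $\Gamma$. By Halmos's theorem it suffices to treat permutations of the cells of an $N\times N$ grid in $\Delta$, with $N\ge2$.

\emph{Smooth case.} Two adjacent cells are transposed by the half-turn of their union followed by the half-turn of each. So it is enough to approximate the half-turn of a rectangle by area-preserving diffeomorphisms supported in its interior. By an affine change the rectangle is $[-1,1]^2$. Let $F(a,b)=a^{2k}+b^{2k}$. For $0<c<1$ the curve $\{F=c\}$ is a periodic orbit of the Hamiltonian flow of $F$, of period $P(c)$ say. The half-turn commutes with the flow, so it moves this curve by half a period. Take a smooth function $\chi$, compactly supported in $(0,1)$ and equal to $P/2$ on $[\varepsilon,1-\varepsilon]$. Flowing each curve $\{F=c\}$ for the time $\chi(c)$ defines a Hamiltonian diffeomorphism supported in the open square. It equals the half-turn on $\{\varepsilon\le F\le1-\varepsilon\}$, which is almost the whole square if $k$ is large and then $\varepsilon$ is small.

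\emph{Real-analytic case.} Extend the grid periodically to $\T^2$. Let the shear $U$ move one row by one cell, to the left or right. Let the shear $V$ move one column and its $R_{1/q}$-translates by one cell, up or down. The commutator of $U$ and $V$ is a product of $3$-cycles, one on $\{C,UC,VC\}$ for each of the $q$ cells $C$ moved by both. Thus $\Gamma$ contains an untwisted $3$-cycle on every L-shaped triple of cells in $\Delta$. These $3$-cycles generate a transitive group, hence the alternating group. Any permutation of the $N\times N$ grid is an even permutation of the $2N\times2N$ grid, so the claim follows.

Finally, let $h$ commute with $R_{1/q}$. It induces an automorphism of the quotient $\Delta$. After composing $h$ with an untwisted map, we may assume that this automorphism is the identity. Then $h(x)=R_{\nu(x)/q}\,x$ for an $R_{1/q}$-invariant function $\nu:M\to\Z/q\Z$. Choose an untwisted map that takes the level sets of $\nu$ to horizontal strips. It conjugates $h$ to a horizontal shear, so $h\in\Gamma$.
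\end{proof}

\subsection{Smooth and real-analytic realization}

\begin{prop}\label{prop:real}
There are an admissible sequence $(q_n)$ and a continuous map $\Phi:\cG\to\cD$ such that $\Phi(G)\cong T_G$ for every $G$.
\end{prop}

\begin{proof}
Identify the product of the label groups with $[0,1]$ as a measure space. This identifies $(X,\mu,R_t)$ with $(M,\lambda,R_t)$. Fix a complete metric $\delta$ for the Polish group $\Aut(M,\lambda)$. We choose inductively the numbers $q_n$ and maps $\hat H_n^G\in\cA$ that are locally constant in $G$, starting from $q_1=1$ and $\hat H_1^G=\mathrm{id}$. We write
\[
\Psi_n^G=\hat H_n^G(H_n^G)^{-1},\qquad
\hat T_n^G=\hat H_n^GR_{\alpha_n}(\hat H_n^G)^{-1}=\Psi_n^GT_n^G(\Psi_n^G)^{-1}.
\]

Suppose that $q_1,\dots,q_n$ and $\hat H_n^G$ have been chosen. This determines $h_1^G,\dots,h_n^G$. These maps depend continuously on $G$ at each point of $X$, and hence in the weak topology. For $g\in\cA$ commuting with $R_{1/q_n}$, consider the open set of those $G$ for which
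\[
\delta\bigl(\hat H_n^G\,g\,(h_n^G)^{-1}(H_n^G)^{-1},\ \Psi_n^G\bigr)<2^{-n}.
\]
By Lemma \ref{lem:dense} these sets cover $\cG$. Refining the cover by a finite clopen partition gives a locally constant choice $g=g^G$. Put $\hat H_{n+1}^G=\hat H_n^Gg^G$. Then $\delta(\Psi_{n+1}^G,\Psi_n^G)<2^{-n}$ and $\hat T_n^G=\hat H_{n+1}^GR_{\alpha_n}(\hat H_{n+1}^G)^{-1}$. Only finitely many maps $\hat H_{n+1}^G$ occur. By \eqref{eq:cont} we can therefore take $q_{n+1}$ as in \eqref{eq:adm} and so large that $d(\hat T_{n+1}^G,\hat T_n^G)<2^{-n}$ for all $G$.

The limit $\Phi(G)=\lim\hat T_n^G$ exists in $\cD$, uniformly in $G$, so $\Phi$ is continuous. The limit $\Psi^G=\lim\Psi_n^G$ exists in $\Aut(M,\lambda)$, and Lemma \ref{lem:conv} gives $\Phi(G)=\Psi^GT_G(\Psi^G)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:real} it remains to verify the assertions for the transformations $T_G$. We do so for an arbitrary admissible sequence.

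\subsection{Weak mixing}
Let $T=T_G$, and let $g$ be a function of the $(r,r)$-state. For almost every $x$ and all large $n$, we have $x\notin D_{n+1}$, and the scales $j_n^G(x,e)$, $e\in E_r$, are distinct by \eqref{eq:distinct}. By Lemmas \ref{lem:conv} and \ref{lem:orbit}(3), the average of $g(T^tx)$ over $0\le t<q_{n+1}$ then equals $\int g\,d\mu$. Such functions are dense in $L^1$, so $T$ is ergodic by the ergodic theorem.

Now let $f\circ T=\zeta f$ with $|f|=1$, and let $\varepsilon>0$. Choose a function $g$ of some $(r,r)$-state with $|f-g|<\varepsilon$ outside a set of measure $1/20$. Take $n\ge r$ with $\mu(D_n)<1/20$. Each of the two sets in Lemma \ref{lem:orbit}(4) has measure $1/4$. So each contains a point $x\notin D_n$ such that $|f-g|<\varepsilon$ at $x$, $Tx$ and $T^{\ell_n}x$. By Lemma \ref{lem:conv}, the first point satisfies $g(T^{\ell_n}x)=g(x)$ and the second satisfies $g(T^{\ell_n}x)=g(Tx)$. Hence $|\zeta^{\ell_n}-1|<2\varepsilon$ and $|\zeta^{\ell_n}-\zeta|<2\varepsilon$. As $\varepsilon$ is arbitrary, $\zeta=1$. Thus $T$ is weakly mixing.

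\subsection{Isomorphic graphs give isomorphisms}
Let $\sigma$ be a permutation of $\N$ with $G'(\sigma u,\sigma v)=G(u,v)$ for all $u,v$. Let $\Sigma:X\to X$ keep $\theta$ and move each label $y_n(u,v)$ to the position $(\sigma u,\sigma v)$. Then $\Sigma$ preserves $\mu$ and commutes with $R_t$. By \eqref{eq:scale} and \eqref{eq:h}, we have $\Sigma h_n^G=h_n^{G'}\Sigma$ for all $n$. Hence $\Sigma T_G=T_{G'}\Sigma$, which proves part (1).

\subsection{Kakutani equivalences give isomorphic graphs}
We first show that a match which respects the labels of one level nearly respects those of all higher levels.

\begin{lem}\label{lem:levels}
Let $T=T_G$, $x\in X$, $e\in E$, $m<n$ and $N\ge q_n$. Let $\cM\subset[0,N)^2$ be a match such that every $(t,t')\in\cM$ satisfies $T^tx,T^{t'}x\notin D_m$ and
\[
y_m(T^tx,e)=y_m(T^{t'}x,e),\qquad y_n(T^tx,e)\ne y_n(T^{t'}x,e).
\]
Then $|\cM|\le2^{5-m}N$.
\end{lem}

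\begin{proof}
For $m\le i<n$, let $\cM_i$ consist of the pairs in $\cM$ whose labels of $e$ agree at level $i$ and differ at level $i+1$. These sets cover $\cM$. Fix $i$ and tile the plane by squares of side $q=q_{i+1}\le N$. Being a match, $\cM_i$ meets at most $2\lceil N/q\rceil\le4N/q$ squares.

Let $I\times I'$ be a square containing some $(t,t')\in\cM_i$. Apply Lemmas \ref{lem:conv} and \ref{lem:orbit}(1) to the points $T^tx,T^{t'}x\notin D_{i+1}$. They show that $s\mapsto y_i(T^sx,e)$ agrees on $I$ and on $I'$ with Feldman patterns of run lengths $L_{i,j}$ and $L_{i,j'}$, where $j=j_i^G(T^tx,e)$ and $j'=j_i^G(T^{t'}x,e)$. The labels at level $i+1$ differ, so $j\ne j'$ by \eqref{eq:scale}. Hence the run lengths differ by a factor of at least $b_i\ge p_i$. By Lemma \ref{lem:feldman} the square contains at most $4q/p_i$ pairs of $\cM_i$. Therefore $|\cM|\le\sum_{i\ge m}16N/p_i\le2^{5-m}N$.
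\end{proof}

Now let $T=T_G$ and $T'=T_{G'}$ be Kakutani equivalent, and let $\varphi:A\to A'$ be an isomorphism from $T_A$ to $T'_{A'}$.

\begin{prop}\label{prop:scales}
For every $e\in E$ there is $r$ such that, for almost every $x\in A$ and all sufficiently large $n$,
\[
j_n^G(x,e)\in\{j_n^{G'}(\varphi x,e'):e'\in E_r\}.
\]
\end{prop}

\begin{proof}
Put $a=\mu(A)$, $a'=\mu(A')$ and $c=a'/a$. Fix integers $\kappa$ and $m$ with $c\kappa\ge2$ and $2^{8-m}<a$. The set $B=\varphi(A\setminus D_m)$ has measure at least $0.9a'$. Define a finite-valued function $f$ on $X$ by
\[
f(x')=y_m(\varphi^{-1}x',e)\ \text{ for }x'\in B,\qquad f(x')=*\ \text{ for }x'\notin B.
\]
Choose $r$ and a function $g$ of the $(r,r)$-state with $\mu(f\ne g)\le0.1a'$.

For almost every $x\in A$, with $x'=\varphi x$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item The $T'$-orbit of $x'$ visits $B$ and $\{f\ne g\}$ with frequencies equal to their measures.
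\item If $s\ge0$ is the time of the $i$th return of $x'$ to $A'$, let $t(s)$ be the time of the $i$th return of $x$ to $A$. Then $\varphi(T^{t(s)}x)=T'^sx'$, the function $t$ is strictly increasing, and $t(s)/s\to c$.
\item For all large $n$ we have $x,x'\notin D_{n+1}$, and $d_{n,j}(x')<b_n-2\kappa$ for every $j\le J_n$.
\end{enumerate}
Here (i) and (ii) come from the ergodic theorem, and (iii) from the Borel--Cantelli lemma, since $J_n/b_n\le4^{-n}$.

Fix such an $x$, and suppose that the conclusion fails for infinitely many $n$. For a large such $n$ put
\[
j=j_n^G(x,e),\qquad L=L_{n,j},\qquad K=\kappa L,\qquad N=\lceil3cK\rceil .
\]
Since $q_n\le L\le q_{n+1}/b_n$, we have $K\to\infty$, $2K\le q_{n+1}$ and $q_n\le N\le q_{n+1}$.

The scale $j$ is not used by $E_r$ at $x'$. So Lemmas \ref{lem:conv} and \ref{lem:orbit}(2), together with (iii), give
\[
g(T'^sx')=g(T'^{s+K}x')\qquad(0\le s<K).
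\]
Let $\mathcal S$ be the set of $s\in[0,K)$ such that $T'^sx'\in B$ and $f=g$ at both $T'^sx'$ and $T'^{s+K}x'$. By (i),
\[
|\mathcal S|\ge(0.9a'-0.2a'-o(1))K\ge a'K/2 .
\]
For $s\in\mathcal S$ we have $f(T'^{s+K}x')=f(T'^sx')\ne*$, so both points lie in $B$. Hence
\[
\cM=\{(t(s),\,t(s+K)):s\in\mathcal S\}
\]
is a well-defined match. By the definitions of $B$ and $f$, every $(t,t')\in\cM$ satisfies $T^tx,T^{t'}x\notin D_m$ and $y_m(T^tx,e)=y_m(T^{t'}x,e)$.

By (ii), $t(s)=cs+o(K)$ uniformly for $s\le2K$. So $\cM\subset[0,N)^2$, and every $(t,t')\in\cM$ has $t'-t=(c\kappa+o(1))L$. For large $n$ this gives $L\le t'-t\le(p_n-1)L$. By Lemmas \ref{lem:conv} and \ref{lem:orbit}(1), the sequence $t\mapsto y_n(T^tx,e)$ agrees on $[0,N)$ with a Feldman pattern over $\Z/p_n\Z$ of run length $L$. Therefore $y_n(T^tx,e)\ne y_n(T^{t'}x,e)$ for every $(t,t')\in\cM$. Lemma \ref{lem:levels} now yields
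\[
a'K/2\le|\cM|\le2^{5-m}N\le2^{7-m}a'K/a ,
\]
which contradicts $2^{8-m}<a$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:scales} to both $\varphi$ and $\varphi^{-1}$. Fix one point $x\in A$ such that its conclusions hold at $x$ and at $x'=\varphi x$ for all pairs, and such that $x$ and $x'$ satisfy \eqref{eq:distinct}. Each pair has only finitely many candidates for a partner with the same scale. So a diagonal argument gives an infinite set $\mathcal N\subset\N$ with the following property: for every $e$ there is $e'$, and for every $e'$ there is $e$, such that
\begin{equation}\label{eq:partner}
j_n^G(x,e)=j_n^{G'}(x',e')\qquad\text{for all large }n\in\mathcal N.
\end{equation}
For vertices, write $u\leftrightarrow u'$ if $y_{n+1}(x,(u,u))=y_{n+1}(x',(u',u'))$ for all large $n\in\mathcal N$. If $e=(u,v)$ and $e'=(u',v')$ satisfy \eqref{eq:partner}, then \eqref{eq:scale} gives
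\[
u\leftrightarrow u',\qquad v\leftrightarrow v',\qquad G(u,v)=G'(u',v').
\]
Thus every vertex on either side has a partner under $\leftrightarrow$, and by \eqref{eq:distinct} it has only one. So $\leftrightarrow$ is a permutation of $\N$, and by the last display it is an isomorphism from $G$ to $G'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Anosov and A.~B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. \textbf{23} (1970), 1--35.

\bibitem{Ba} S.~Banerjee, \emph{Non-standard real-analytic realizations of some rotations of the circle}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 1369--1386.

\bibitem{BK1} S.~Banerjee and P.~Kunde, \emph{Real-analytic AbC constructions on the torus}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 2643--2688.

\bibitem{BK2} S.~Banerjee and P.~Kunde, \emph{Real-analytic realization of uniform circular systems and some applications}, J. Anal. Math.

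\bibitem{Ch} R.~V. Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. \textbf{22} (1969), 559--562.

\bibitem{FS} B.~Fayad and M.~Saprykina, \emph{Weak mixing disc and annulus diffeomorphisms with arbitrary Liouville rotation number on the boundary}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 339--364.

\bibitem{Fe} J.~Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. \textbf{24} (1976), 16--38.

\bibitem{Fo} M.~Foreman, \emph{The complexity of the structure and classification of dynamical systems}, arXiv:2203.10655.

\bibitem{FRW} M.~Foreman, D.~J. Rudolph and B.~Weiss, \emph{The conjugacy problem in ergodic theory}, Ann. of Math. \textbf{173} (2011), 1529--1586.

\bibitem{FW1} M.~Foreman and B.~Weiss, \emph{A symbolic representation for Anosov--Katok systems}, J. Anal. Math. \textbf{137} (2019), 603--661.

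\bibitem{FW3} M.~Foreman and B.~Weiss, \emph{Measure preserving diffeomorphisms of the torus are unclassifiable}, J. Eur. Math. Soc. \textbf{24} (2022), 2605--2690; arXiv:1705.04414.

\bibitem{FrSt} H.~Friedman and L.~Stanley, \emph{A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic \textbf{54} (1989), 894--914.

\bibitem{GK3} M.~Gerber and P.~Kunde, \emph{Non-classifiability of ergodic flows up to time change}, arXiv:2109.06086.

\bibitem{GK4} M.~Gerber and P.~Kunde, \emph{Non-classifiability of Kolmogorov diffeomorphisms up to isomorphism}, arXiv:2307.13823.

\bibitem{GK5} M.~Gerber and P.~Kunde, \emph{Non-classifiability of mixing zero-entropy diffeomorphisms up to isomorphism}, arXiv:2509.09003.

\bibitem{Ha} P.~R. Halmos, \emph{Lectures on Ergodic Theory}, Chelsea, New York, 1960.

\bibitem{Har} J.~Harrison, \emph{Recursive pseudo-well-orderings}, Trans. Amer. Math. Soc. \textbf{131} (1968), 526--543.

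\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{Ku} P.~Kunde, \emph{Anti-classification results for weakly mixing diffeomorphisms}, arXiv:2303.12900.

\bibitem{ORW} D.~S. Ornstein, D.~J. Rudolph and B.~Weiss, \emph{Equivalence of measure preserving transformations}, Mem. Amer. Math. Soc. \textbf{37} (1982), no.~262.

\bibitem{Ru} D.~J. Rudolph, \emph{An example of a measure preserving map with minimal self-joinings, and applications}, J. Anal. Math. \textbf{35} (1979), 97--122.

\end{thebibliography}

\end{document}
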